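\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{\noindent T{\footnotesize HEOREM}}
\newtheorem{prop}{\noindent P{\footnotesize ROPOSITION}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Limit Theorem for Rotation-Invariant\\ Determinantal Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Jiang and Qi proved that the almost sure limit of the empirical distribution of a rotation-invariant determinantal ensemble can be read from a family of independent radii. We give a short, self-contained proof of this theorem with no additional assumption. One Gram--Schmidt orthogonalization shows that the exponential moments of a linear statistic are at most those for independent points, and the theorem follows from the Markov inequality. No correlation function, variance estimate or spectral decomposition is needed. We also recover the limiting laws for products of Ginibre matrices and of truncated Haar unitary matrices, with an arbitrary number of factors, from two moments of each radius.
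\end{abstract}

\noindent\textbf{Keywords:} determinantal point process, empirical distribution, product of random matrices, Hadamard inequality.

\noindent\textbf{AMS Subject Classification:} Primary: 60B20; Secondary: 60F15, 60G55.

\section{Introduction}

This paper concerns complex random variables $Z_1,\dots,Z_n$ whose joint density is proportional to
\begin{equation}\label{density}
\prod_{1\le j<k\le n}|z_j-z_k|^2\cdot\prod_{j=1}^n\varphi(|z_j|),
\end{equation}
where $\varphi\ge0$ is measurable and may change with $n$. The main theorem of Jiang and Qi (2019) reduces the almost sure convergence of their empirical distribution to a question about independent real random variables. Those authors applied it to two product ensembles, and Qi and Zhao (2021) applied it to products of rectangular matrices. Our purpose is to give a simpler proof.

We use the following notation and conventions.

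$\bullet$ Lebesgue measure on $\C$ is written $dz$, and $Unif(A)$ is the uniform law on $A$.

$\bullet$ $\Theta_j=\arg Z_j\in[0,2\pi)$, with $\arg0=0$.

$\bullet$ $\upsilon_n\rightsquigarrow\upsilon$ means that, almost surely, $\upsilon_n$ converges weakly to $\upsilon$. The ensembles for different $n$ may be coupled in any way.

$\bullet$ For $1\le j\le n$ we set
\[
M_j=\int_\C|z|^{2j-2}\varphi(|z|)\,dz=2\pi\int_0^\infty y^{2j-1}\varphi(y)\,dy.
\]
We let $Y_1,\dots,Y_n$ be independent, with $Y_j$ having density $2\pi y^{2j-1}\varphi(y)/M_j$ on $(0,\infty)$. For these densities to exist we need $0<M_j<\infty$, and nothing else is asked of $\varphi$.

Given measurable functions $h_n:[0,\infty)\to\R$ and numbers $a_n>0$, put
\begin{equation}\label{measures}
\mu_n=\frac1n\sum_{j=1}^n\delta_{(\Theta_j,\,h_n(|Z_j|))},\qquad
\nu_n=\frac1n\sum_{j=1}^n\delta_{h_n(Y_j)},\qquad
\mu_n^*=\frac1n\sum_{j=1}^n\delta_{Z_j/a_n}.
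\end{equation}
The following is Theorem 1 of Jiang and Qi (2019), with a formally weaker hypothesis also allowed.

\begin{theorem}\label{main}
Let $(Z_1,\dots,Z_n)$ have density proportional to \eqref{density}, and let $\nu$ be a probability measure on $\R$. Suppose that $\nu_n\rightsquigarrow\nu$, or only that the mean measures $\E\nu_n$ converge weakly to $\nu$. Then
\[
\mu_n\rightsquigarrow\mu:=Unif[0,2\pi]\otimes\nu.
\]
If $h_n(r)=r/a_n$, then also $\mu_n^*\rightsquigarrow\mu^*$, where $\mu^*$ is the law of $Re^{i\Theta}$ and $(\Theta,R)$ has law $\mu$.
\end{theorem}

The original proof identifies the determinantal kernel, computes the one-point density, and bounds the fourth moment of a linear statistic by expanding correlation determinants of orders up to four. That bound extends the Ginibre estimate in Hwang (1986).

The fourth moment can be avoided by using known concentration theorems, and the resulting proofs are the shortest earlier ones that we know. Breuer and Duits (2014, Theorem 3.1) give an exponential bound for linear statistics by estimating a Fredholm determinant in terms of the variance. Pemantle and Peres (2014) give one through the theory of strong Rayleigh measures. Most simply, the number of points in a set is distributed as a sum of independent Bernoulli variables, whose parameters are the eigenvalues of the restricted kernel (Hough {\it et al}., 2006, Theorem 7). Meckes and Meckes (2015) combine this with Bernstein's inequality for the Ginibre ensemble, and that step works for any $\varphi$. Each of these routes has three parts: show that \eqref{density} is determinantal, prove a general theorem on such processes, and identify the mean from the kernel.

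Our proof replaces all three parts by one inequality, Proposition \ref{compare}, which compares the $Z_j$'s directly with independent points. It is derived from \eqref{density} using only the Vandermonde determinant and the Gram--Schmidt process. The complete proof of Theorem \ref{main} consists of the proof of that proposition and Section \ref{sec:main}. The rest of the paper treats the two applications.

\subsection{Products of Ginibre Matrices}

Let $\mathbf X_1,\dots,\mathbf X_m$ be independent $n\times n$ matrices with i.i.d.\ standard complex normal entries, and let $Z_1,\dots,Z_n$ be the eigenvalues of their product. By Akemann and Burda (2012), in the form given by Adhikari {\it et al}. (2016, Theorem 1), the eigenvalues have density proportional to \eqref{density}, where
\begin{equation}\label{image}
\varphi(|z|)\,dz\ \text{ is the image of }\ \prod_{k=1}^m\psi_k(|x_k|)\,dx_k\ \text{ under }\ (x_1,\dots,x_m)\mapsto x_1\cdots x_m.
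\end{equation}
Here $x_k\in\C$ and $\psi_k(r)=e^{-r^2}$. The next result is Theorem 2 of Jiang and Qi (2019).

\begin{theorem}\label{ginibre}
Let $m=m_n\ge1$ be any sequence of integers, and take $h_n(r)=r^{2/m}/n$. Then $\mu_n\rightsquigarrow Unif([0,2\pi]\times[0,1])$.
\end{theorem}

\subsection{Products of Truncated Unitary Matrices}

Now let $\mathbf X_k$, $1\le k\le m$, be the upper-left $n\times n$ blocks of independent Haar unitary matrices of orders $n_k=n+l_k$. The positive integers $m,l_1,\dots,l_m$ may all vary with $n$. The eigenvalues $Z_1,\dots,Z_n$ of the product again satisfy \eqref{density} and \eqref{image}, this time with
\[
\psi_k(r)=(1-r^2)^{l_k-1}I(r<1);
\]
see Akemann {\it et al}. (2014) and Adhikari {\it et al}. (2016, Theorem 3). For numbers $\gamma_n\ge1$ define
\[
b_n=\prod_{k=1}^m\frac n{n_k},\qquad
F_n(x)=\Big(\prod_{k=1}^m\frac{n_kx}{nx+l_k}\Big)^{1/\gamma_n},\quad 0<x<1.
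\]
The next result contains Theorem 3 of Jiang and Qi (2019).

\begin{theorem}\label{unitary}
Suppose that $F_n$ converges pointwise on $(0,1)$ to a positive continuous function $F$, and take $h_n(r)=(r^2/b_n)^{1/\gamma_n}$. Let $\Theta\sim Unif[0,2\pi]$ and $V\sim Unif(0,1)$ be independent, and put $R=F(V)$. Then $\mu_n\rightsquigarrow\mu$, the law of $(\Theta,R)$. Moreover, the following hold.

\noindent\textbf{(a)} If $F$ increases strictly from $0$ to $1$, then $R$ has distribution function $F^{-1}$. If in addition $F^{-1}$ has a derivative $f^*$ throughout $(0,1)$, then $Re^{i\Theta}$ has density $f^*(|z|)/(2\pi|z|)$ on $0<|z|<1$.

\noindent\textbf{(b)} If $F\equiv1$, then $Re^{i\Theta}$ has law $Unif\{|z|=1\}$.

\noindent\textbf{(c)} If $\gamma_n=2$ and $a_n=b_n^{1/2}$, then $\mu_n^*\rightsquigarrow\mu^*$, the law of $Re^{i\Theta}$.
\end{theorem}

\subsection{Two Properties of Rotation-Invariant Ensembles}\label{sec:tools}

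Let $W_j=Y_je^{iU_j}$, where $U_1,\dots,U_n$ are i.i.d.\ $Unif[0,2\pi)$ and independent of the $Y_j$'s. In polar coordinates one sees that $W_j$ has density $|z|^{2j-2}\varphi(|z|)/M_j$ on $\C$. The first property gives Theorem \ref{main}.

\begin{prop}\label{compare}
For every bounded measurable $f:\C\to\R$,
\[
\E\exp\Big(\sum_{j=1}^nf(Z_j)\Big)\le\prod_{j=1}^n\E e^{f(W_j)}.
\]
\end{prop}

The second property is needed only for Theorems \ref{ginibre} and \ref{unitary}. It finds the radial limit from ratios of consecutive moments of $\varphi$. It takes the place of the Gamma and Beta representations and the digamma asymptotics used by Jiang and Qi (2019).

\begin{prop}\label{ratios}
Let $b_n>0$ and $\gamma_n\ge1$ be arbitrary. Put $h_n(r)=(r^2/b_n)^{1/\gamma_n}$ and
\[
\rho_{n,j}=\Big(\frac{M_{j+1}}{b_nM_j}\Big)^{1/\gamma_n},\qquad 1\le j<n.
\]
Suppose that $F:(0,1)\to(0,\infty)$ satisfies $\rho_{n,j_n}\to F(x)$ whenever $j_n/n\to x\in(0,1)$. Then $\E\nu_n$ converges weakly to the law of $F(V)$, where $V\sim Unif(0,1)$.
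\end{prop}

\noindent\textbf{Comments}.

1. The ingredients of Proposition \ref{compare} are classical. They are the expression of a Vandermonde integral through monic orthogonal polynomials and the minimal-norm property of those polynomials; see Szeg\H{o} (1975). Together they amount to Andr\'eief's identity followed by Hadamard's inequality for a Gram matrix. The passage from exponential moments to tails is due to Chernoff (1952). Our contribution is the observation that these facts already prove Theorem \ref{main}.

2. By the arithmetic-geometric mean inequality, the right side in Proposition \ref{compare} is at most $(n^{-1}\sum_j\E e^{f(W_j)})^n$. For discrete determinantal measures a bound of this form is known, as a case of the entropic independence of Anari {\it et al}. (2021).

3. When $f$ is radial, the proof gives equality in Proposition \ref{compare}. This is the theorem of Kostlan (1992), in the general form of Chafa\"{\i} and P\'ech\'e (2014), that the moduli $|Z_j|$ and the $Y_j$'s have the same law as unordered collections. We do not use that theorem.

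4. For fixed $m$, the limits of the mean spectral distributions of product ensembles were studied by Adhikari {\it et al}. (2016), and a computation by radial moments can be found in Ipsen (2015, Section 4.1.2).

Section \ref{sec:props} proves the two propositions. Theorem \ref{main} is proved in Section \ref{sec:main}, and the two applications in Sections \ref{sec:gin} and \ref{sec:uni}.

\section{Proofs}

\subsection{Proofs of Propositions \ref{compare} and \ref{ratios}}\label{sec:props}

\noindent\textbf{Proof of Proposition \ref{compare}.} Put $w(z)=e^{f(z)}\varphi(|z|)$ and
\[
\Delta=\prod_{j<k}(z_k-z_j),\qquad D(f)=\int_{\C^n}|\Delta|^2\prod_{k=1}^nw(z_k)\,dz_k.
\]
The expectation to be bounded is $D(f)/D(0)$.

Since $f$ is bounded and $0<M_j<\infty$, the formula $\langle p,q\rangle=\int_\C p\bar q\,w\,dz$ defines an inner product on the polynomials of degree less than $n$. The Gram--Schmidt process turns $1,z,\dots,z^{n-1}$ into monic orthogonal polynomials $q_1,\dots,q_n$. Each $q_j$ is an orthogonal projection of $z^{j-1}$, so $\|q_j\|\le\|z^{j-1}\|$. Row operations in the Vandermonde determinant give
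\[
\Delta=\det\big(q_j(z_k)\big)_{j,k}=\sum_{\sigma\in S_n}\mathrm{sign}(\sigma)\prod_{k=1}^nq_{\sigma(k)}(z_k).
\]
By Fubini's theorem, these $n!$ terms are orthogonal with respect to $\prod_kw(z_k)\,dz_k$, and each has squared norm $\prod_j\|q_j\|^2$. Therefore
\begin{equation}\label{key}
D(f)=n!\prod_{j=1}^n\|q_j\|^2\le n!\prod_{j=1}^n\|z^{j-1}\|^2=n!\prod_{j=1}^n\big(M_j\,\E e^{f(W_j)}\big).
\end{equation}
If $f$ is radial, integration over the angle shows that the monomials are already orthogonal, so equality holds in \eqref{key}. In particular $D(0)=n!\prod_jM_j$. Divide \eqref{key} by $D(0)$. \hfill$\blacksquare$

\medskip

\noindent\textbf{Proof of Proposition \ref{ratios}.} Fix $x\in(0,1)$ and write $a=F(x)$, $j=\lceil nx\rceil$ and $R_n=h_n(Y_j)$. For large $n$ we have $2\le j\le n-1$, and then
\[
\E Y_j^2=M_{j+1}/M_j,\qquad \E Y_j^{-2}=M_{j-1}/M_j.
\]
Since $s\mapsto s^{1/\gamma_n}$ is concave, Jensen's inequality gives $\E R_n\le\rho_{n,j}$ and $\E R_n^{-1}\le1/\rho_{n,j-1}$. Hence
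\[
\E\Big(\frac{R_n}a+\frac a{R_n}-2\Big)\le\frac{\rho_{n,j}}a+\frac a{\rho_{n,j-1}}-2\to0.
\]
On $(0,\infty)$, the function $s+s^{-1}-2$ is nonnegative and is bounded away from zero outside each neighborhood of $1$. Thus $R_n\to F(x)$ in probability. For bounded continuous $v$, bounded convergence now yields
\[
\E\int v\,d\nu_n=\int_0^1\E\,v\big(h_n(Y_{\lceil nx\rceil})\big)\,dx\to\int_0^1v(F(x))\,dx.
\]
This is the assertion. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{main}}\label{sec:main}

If $\nu_n\rightsquigarrow\nu$, then $\E\nu_n\to\nu$ weakly by bounded convergence, so we assume only the latter. Fix a continuous $u:[0,2\pi]\times\R\to[-1,1]$ and set
\[
f_n(z)=u(\arg z,h_n(|z|)),\qquad \bar u(r)=\frac1{2\pi}\int_0^{2\pi}u(\theta,r)\,d\theta.
\]
Then $\int u\,d\mu_n=n^{-1}\sum_jf_n(Z_j)$. Since $\bar u$ is bounded and continuous,
\begin{equation}\label{mean}
A_n:=\frac1n\sum_{j=1}^n\E f_n(W_j)=\E\int\bar u\,d\nu_n\to\int\bar u\,d\nu=\int u\,d\mu.
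\end{equation}
Let $|t|\le1$. Proposition \ref{compare}, with the bounds $e^s\le1+s+s^2$ for $|s|\le1$ and $1+s\le e^s$, gives
\[
\E\exp\Big(tn\int u\,d\mu_n\Big)\le\prod_{j=1}^n\big(1+t\,\E f_n(W_j)+t^2\big)\le\exp(tnA_n+nt^2).
\]
For $0<\varepsilon\le2$, take $t=\pm\varepsilon/2$ and apply the Markov inequality to obtain
\[
P\Big(\Big|\int u\,d\mu_n-A_n\Big|\ge\varepsilon\Big)\le2e^{-n\varepsilon^2/4}.
\]
By the Borel--Cantelli lemma and \eqref{mean}, $\int u\,d\mu_n\to\int u\,d\mu$ almost surely.

Let $u$ run through a countable uniformly dense set of compactly supported continuous functions with values in $[-1,1]$. It follows that $\mu_n\to\mu$ vaguely, almost surely. Since $\mu$ is a probability measure, the convergence is weak.

Finally, when $h_n(r)=r/a_n$, the measures $\mu_n^*$ and $\mu^*$ are the images of $\mu_n$ and $\mu$ under the continuous map $(\theta,r)\mapsto re^{i\theta}$. Hence $\mu_n^*\rightsquigarrow\mu^*$. \hfill$\blacksquare$

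\subsection{Proof of Theorem \ref{ginibre}}\label{sec:gin}

By \eqref{image},
\begin{equation}\label{factor}
M_j=\prod_{k=1}^m\int_\C|x|^{2j-2}\psi_k(|x|)\,dx.
\end{equation}
For $\psi_k(r)=e^{-r^2}$ each factor is $\pi(j-1)!$, so $M_{j+1}/M_j=j^m$. The choice $\gamma_n=m$, $b_n=n^m$ gives $h_n(r)=r^{2/m}/n$ and $\rho_{n,j}=j/n$. Apply Proposition \ref{ratios} with $F(x)=x$, and then Theorem \ref{main}. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{unitary}}\label{sec:uni}

Here the $k$th factor in \eqref{factor} is $\pi B(j,l_k)$, where $B$ is the beta function. Thus
\[
\frac{M_{j+1}}{M_j}=\prod_{k=1}^m\frac j{j+l_k}\qquad\text{and}\qquad\rho_{n,j}=F_n(j/n).
\]
Each $F_n$ is increasing. So if $j_n/n\to x\in(0,1)$ and $\delta>0$ is small, then for large $n$
\[
F_n(x-\delta)\le\rho_{n,j_n}\le F_n(x+\delta).
\]
Letting $n\to\infty$ and then $\delta\downarrow0$ shows that $\rho_{n,j_n}\to F(x)$. Proposition \ref{ratios} and Theorem \ref{main} give $\mu_n\rightsquigarrow\mu$.

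In case (a), $P(F(V)\le y)=F^{-1}(y)$ for $0<y<1$. An increasing function that is differentiable at every point of a compact interval has an integrable derivative, and it is the integral of that derivative (Rudin, 1987, Theorem 7.21). Hence $R$ has density $f^*$, and polar coordinates give the density of $Re^{i\Theta}$. In case (b), $R=1$. In case (c), $h_n(r)=r/a_n$, so the last assertion of Theorem \ref{main} applies. \hfill$\blacksquare$

\end{document}
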